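\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\perim}{perim}
\DeclareMathOperator{\imb}{imb}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\down}{down}
\DeclareMathOperator{\inner}{int}

\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}

\title{Triangular-Grid Billiards, Imbalance, and Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beams of light bouncing between the midpoints of the boundary edges of a polygon $P$ in the triangular grid form some number $\cyc(P)$ of closed trajectories. Defant and Jiradilok proved that $\area(P)\geq 6\cyc(P)-6$, and Zhu proved their conjecture that $\perim(P)\geq 4\cyc(P)-2$. We strengthen both results. Let $\imb(P)$ be the absolute difference between the numbers of right-side-up and upside-down grid cells in $P$. We prove that
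\[\perim(P)\geq 4\cyc(P)-2+\imb(P)\]
for every polygon $P$ and that
\[\area(P)\geq 6\cyc(P)-6-6h+\imb(P)\]
for every region $P$ with $h$ holes. The latter inequality is tight for every $h$, and it answers a question of Defant and Jiradilok. We also determine exactly which values $\cyc(P)$ can take on polygons with a given imbalance and a given perimeter or area. For a connected reduced plabic graph of essential dimension $2$ and type $(k,n)$ whose trip permutation has $c$ cycles, our perimeter inequality says that $\min\{k,n-k\}\geq 2c-1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Triangular-Grid Billiards}
Tile the plane by equilateral triangles of side length $1$, each with one horizontal side. We call these triangles \dfn{cells} and call their sides \dfn{panes}. A cell is \dfn{right-side up} if it lies above its horizontal side and is \dfn{upside down} otherwise. A \dfn{grid polygon} is a union of cells bounded by a simple closed curve.

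Defant and Jiradilok \cite{DJ} attached the following billiards system to a grid polygon $P$. From the midpoint of each boundary pane, exactly one of the three directions west, northeast, and southeast points into $P$. A beam of light leaves in that direction and travels until it hits the boundary, necessarily at the midpoint of another pane. There it reflects and continues as the beam emitted by that pane. The beams therefore permute the boundary panes, and each cycle of this permutation traces a directed closed curve called a \dfn{trajectory}. We write $\cyc(P)$ for the number of trajectories, $\perim(P)$ for the number of boundary panes, and $\area(P)$ for the number of cells in $P$.

The main results of \cite{DJ} are the inequalities
\begin{equation}\label{eq:DJ}
\area(P)\geq 6\cyc(P)-6\qquad\text{and}\qquad\perim(P)\geq\tfrac72\cyc(P)-\tfrac32.
\end{equation}
Equality holds in the first exactly when $P$ is a \dfn{tree of unit hexagons}, which is a polygon built from regular hexagons of side length $1$ by repeatedly gluing on a new hexagon along a single pane. Settling a conjecture from \cite{DJ}, Zhu \cite{Zhu} improved the second inequality to
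\begin{equation}\label{eq:Zhu}
\perim(P)\geq 4\cyc(P)-2
\end{equation}
and showed that this is the best possible bound on $\cyc(P)$ in terms of the perimeter alone. Related systems in the square grid are studied in \cite{EFH,Hemmer}.

Let $\up(P)$ and $\down(P)$ be the numbers of right-side-up and upside-down cells in $P$. Define the \dfn{imbalance} of $P$ to be
\[\imb(P)=|\up(P)-\down(P)|.\]
Our first theorem strengthens \eqref{eq:Zhu}.

\begin{theorem}\label{thm:perim}
Every grid polygon $P$ satisfies
\[\perim(P)\geq 4\cyc(P)-2+\imb(P).\]
\end{theorem}

The imbalance can be as large as $\perim(P)/3$. In that case, Theorem~\ref{thm:perim} bounds $\cyc(P)$ by $(\perim(P)+3)/6$, whereas \eqref{eq:Zhu} gives $(\perim(P)+2)/4$. The theorem is optimal throughout the range of possible imbalances. In fact, we can list all values that occur.

\begin{theorem}\label{thm:range}
Let $c\geq 1$, $d\geq 0$, $n\geq 3$, and $A\geq 1$ be integers.
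\begin{enumerate}
\item There is a grid polygon $P$ with $\cyc(P)=c$, $\imb(P)=d$, and $\perim(P)=n$ if and only if
\[n\equiv d\pmod 2\qquad\text{and}\qquad n\geq\max\{4c-2+d,\ 3d\}.\]
\item There is a grid polygon $P$ with $\cyc(P)=c$, $\imb(P)=d$, and $\area(P)=A$ if and only if
\[A\equiv d\pmod 2\qquad\text{and}\qquad A\geq\max\{6c-6+d,\ 2c-4+3d\}.\]
\end{enumerate}
\end{theorem}

\subsection{Regions with Holes}
A \dfn{grid region} is a connected finite union of cells whose boundary is a disjoint union of simple closed curves. Its \dfn{holes} are the bounded components of its complement. All of the preceding definitions apply to grid regions; the perimeter includes the panes that border the holes.

Defant and Jiradilok observed that both inequalities in \eqref{eq:DJ} can fail when there is a hole, and they asked for analogues that take the holes into account \cite[Section~4.3]{DJ}. The next theorem gives a sharp answer for the area.

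\begin{theorem}\label{thm:area}
Every grid region $P$ with $h$ holes satisfies
\[\area(P)\geq 6\cyc(P)-6-6h+\imb(P).\]
If $\area(P)=6\cyc(P)-6-6h$, then $P$ is a union of unit hexagons with disjoint interiors, and the centers of these hexagons are the only grid vertices in the interior of $P$.
\end{theorem}

Our result for the perimeter involves one more parameter. Call a trajectory \dfn{winding} if it has nonzero winding number around at least one hole, and let $\wind(P)$ be the number of winding trajectories.

\begin{theorem}\label{thm:perimholes}
Every grid region $P$ with $h$ holes satisfies
\[\perim(P)\geq 4\bigl(\cyc(P)-\max\{\wind(P),1\}\bigr)+2-2h+\imb(P).\]
\end{theorem}

Theorem~\ref{thm:perim} is the case $h=0$ of Theorem~\ref{thm:perimholes}. Both of our inequalities for regions are tight for every number of holes.

\begin{proposition}\label{prop:tight}
For all $h\geq 1$ and $c\geq 7h+1$, there is a grid region $P$ with $h$ holes such that $\cyc(P)=c$, $\wind(P)=h+1$, $\imb(P)=0$,
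\[\area(P)=6c-6-6h,\qquad\text{and}\qquad\perim(P)=4c-2-6h.\]
\end{proposition}

We have not been able to remove $\wind(P)$ from Theorem~\ref{thm:perimholes}; see Question~\ref{ques:holes}.

\subsection{Plabic Graphs}
A \dfn{plabic graph} is a planar graph in a disc, with black and white vertices, that is joined by edges to $n$ marked points on the boundary of the disc. As in \cite{DJ,LamPostnikov}, we take all vertices to be trivalent. The paths that turn right at black vertices and left at white vertices define the \dfn{trip permutation} of the marked points. Postnikov \cite{Postnikov} showed that a reduced plabic graph parameterizes a cell of a totally nonnegative Grassmannian $\mathrm{Gr}^{\geq 0}_{k,n}$. The pair $(k,n)$ is the \dfn{type} of the graph, and $2k-n$ is, up to a sign fixed by convention, the number of black vertices minus the number of white vertices.

The planar dual $G(P)$ of a grid polygon $P$, with vertices colored according to the orientations of the cells, is a reduced plabic graph whose trip permutation is the billiards permutation of $P$. By \cite[Section~1.3]{DJ}, these are the connected reduced plabic graphs of \dfn{essential dimension} $2$ in the sense of Lam and Postnikov \cite{LamPostnikov}. (One may also allow $P$ to overlap itself, as in \cite{Zhu}; see Remark~\ref{rem:immersed}.) In this language, \eqref{eq:Zhu} says that $n\geq 4c-2$, where $c$ is the number of cycles in the trip permutation. Theorem~\ref{thm:perim} says that each of the two summands $k$ and $n-k$ is already at least half of this bound.

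\begin{corollary}\label{cor:plabic}
Let $c\geq 1$, $n\geq 3$, and $0<k<n$. There is a connected reduced plabic graph of essential dimension $2$ and type $(k,n)$ whose trip permutation has $c$ cycles if and only if
\[\min\{k,n-k\}\geq 2c-1\qquad\text{and}\qquad\min\{k,n-k\}\geq n/3.\]
\end{corollary}

\begin{proof}
If $G(P)$ has type $(k,n)$, then $\perim(P)=n$ and $\imb(P)=n-2\min\{k,n-k\}$. Rotating $P$ by $180^\circ$ swaps the two colors, so it replaces $k$ with $n-k$. Now apply part (1) of Theorem~\ref{thm:range}.
\end{proof}

\subsection{Outline}
The proof of \eqref{eq:Zhu} in \cite{Zhu} is an induction that deletes trajectories from the polygon. We instead keep the region fixed and study linear combinations of the winding numbers of the trajectories around the grid vertices. Section~\ref{sec:winding} sets up these functions. They are not new in themselves: they are a version of the standard labeling of the faces of a plabic graph by trips, and the relation \eqref{eq:six} below reflects the known fact that zig-zag paths lie in the kernel of the skew-symmetric form attached to a bicolored graph (see Goncharov and Kenyon \cite{GK}). Hemmer \cite{Hemmer} has likewise expressed the number of trajectories in a Young diagram as a nullity. We prove the facts that we need directly. Section~\ref{sec:main} contains the proofs of Theorems~\ref{thm:perim}, \ref{thm:area}, and~\ref{thm:perimholes}. Section~\ref{sec:constructions} gives the constructions for Theorem~\ref{thm:range} and Proposition~\ref{prop:tight}, and Section~\ref{sec:conclusion} discusses what remains open.

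\section{Winding Numbers}\label{sec:winding}

Fix a grid region $P$ with $h$ holes. A grid vertex in $P$ is a \dfn{boundary vertex} if it lies on the boundary of $P$ and is an \dfn{interior vertex} otherwise. Let $\inner(P)$ be the number of interior vertices. There are $\perim(P)$ boundary vertices, and there are $(3\area(P)+\perim(P))/2$ panes in $P$. Since $P$ has Euler characteristic $1-h$, we obtain
\begin{equation}\label{eq:euler}
\area(P)=2\inner(P)+\perim(P)-2+2h.
\end{equation}

In each cell, the three line segments that join the midpoints of the sides will be called \dfn{segments}. We direct them west, northeast, and southeast. They form a counterclockwise triangle in a right-side-up cell and a clockwise triangle in an upside-down cell. Each segment in $P$ belongs to exactly one trajectory, as one sees by following its line backward to the boundary. An isometry of the grid carries the trajectories of $P$ to those of the image of $P$, and it either preserves all of their directions or reverses all of them. We will use this symmetry repeatedly.

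A \dfn{weighting} is a real-valued function $a$ on the set of trajectories of $P$. If $s$ is a segment, then $a(s)$ denotes the weight of the trajectory containing $s$. For each vertex $x$ in $P$, let
\[F_a(x)=\sum_{\gamma}a(\gamma)\,W_\gamma(x),\]
where the sum runs over the trajectories and $W_\gamma(x)$ is the winding number of $\gamma$ around $x$. The trajectories avoid the vertices and the complement of $P$. Hence, $F_a$ vanishes at the vertices on the outer boundary of $P$ and is constant on the vertices around each hole.

Let $C$ be a cell in $P$. For each vertex $x$ of $C$, let $s_C(x)$ be the segment in $C$ that separates $x$ from the center of $C$. Put $\varepsilon_C=1$ if $C$ is right-side up, and put $\varepsilon_C=-1$ otherwise. A winding number increases by $1$ when we cross a directed curve from its right side to its left side. Walking from a vertex of $C$ to the center of $C$ therefore shows that
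\begin{equation}\label{eq:cell}
F_a(x)+\varepsilon_C\,a(s_C(x))\quad\text{has the same value for all three vertices $x$ of $C$.}
\end{equation}

\begin{lemma}\label{lem:basic}
Let $a$ be a weighting.
\begin{enumerate}
\item The function $F_a$ is identically zero if and only if $a$ is constant.
\item If $x$ is an interior vertex whose neighbors are $x_1,\ldots,x_6$ in cyclic order, then
\begin{equation}\label{eq:six}
F_a(x_1)-F_a(x_2)+F_a(x_3)-F_a(x_4)+F_a(x_5)-F_a(x_6)=0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
If $a$ is constant, then $F_a$ is constant by \eqref{eq:cell}, and it vanishes on the outer boundary. Conversely, suppose $F_a=0$. By \eqref{eq:cell}, the three segments in any one cell have equal weights. Two cells that share a pane contain segments of a common trajectory, and any two cells in $P$ are linked by a chain of such pairs. Thus, $a$ is constant.

For (2), take indices modulo $6$. Let $C_t$ be the cell with vertices $x,x_t,x_{t+1}$, and let $s_t=s_{C_t}(x)$. The segments $s_{t-1}$ and $s_{C_t}(x_t)$ are collinear and meet at the midpoint of the pane joining $x$ to $x_t$. This pane is not on the boundary, so the two segments belong to the same trajectory. Applying \eqref{eq:cell} to $C_t$ gives
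\[\varepsilon_{C_t}\bigl(F_a(x_t)-F_a(x)\bigr)=a(s_t)-a(s_{t-1}).\]
Sum over $t$. The right side telescopes to $0$, and the signs $\varepsilon_{C_t}$ alternate, so we obtain \eqref{eq:six}.
\end{proof}

Call a weighting $a$ \dfn{balanced} if $F_a$ vanishes at every boundary vertex, and let
\[H(P)=\{F_a: a\text{ is balanced}\}.\]
Being balanced imposes one linear condition for each hole. By part (1) of Lemma~\ref{lem:basic}, we have
\begin{equation}\label{eq:dim}
\dim H(P)\geq\cyc(P)-1-h.
\end{equation}

We now introduce coordinates. Having chosen a grid vertex as the origin, we write $(i,j)$ for the vertex reached by taking $i$ steps southwest and $j$ steps southeast. In counterclockwise order starting from the southwest, the neighbors of $(i,j)$ are
\[(i+1,j),\quad(i,j+1),\quad(i-1,j+1),\quad(i-1,j),\quad(i,j-1),\quad(i+1,j-1).\]
The \dfn{leading vertex} of a nonzero function $F\in H(P)$ is the lexicographically smallest vertex $(i,j)$ at which $F$ is nonzero. It is an interior vertex, and it does not depend on the choice of origin.

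\begin{lemma}\label{lem:leading}
Let $F\in H(P)$ be nonzero, and choose the origin so that the leading vertex of $F$ is $(1,0)$. Then $(0,0)$ is a boundary vertex. Moreover, if $m\geq 1$ and the vertices $(0,1),\ldots,(0,m-1)$ are all interior, then $F(1,j)=F(1,0)$ for all $0\leq j\leq m-1$.
\end{lemma}

\begin{proof}
The function $F$ vanishes at all vertices whose first coordinate is at most $0$. If $(0,j)$ is an interior vertex, then \eqref{eq:six} at $(0,j)$ reduces to $F(1,j)=F(1,j-1)$. This proves the second claim. The vertex $(0,0)$ is in $P$ because it is adjacent to the interior vertex $(1,0)$. If it were interior, then we would have $F(1,-1)=F(1,0)\neq 0$, contradicting the definition of the leading vertex.
\end{proof}

\section{Areas and Perimeters}\label{sec:main}

We begin with the area. An \dfn{exit} of $P$ is a pane directed from an interior vertex to a boundary vertex. Each exit points in one of six directions.

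\begin{lemma}\label{lem:exits}
In each of the six directions, $P$ has at least $\dim H(P)$ exits.
\end{lemma}

\begin{proof}
Rotating $P$ does not change $\dim H(P)$, so it suffices to consider the northeast direction. By Gaussian elimination, exactly $\dim H(P)$ different vertices occur as leading vertices of functions in $H(P)$. Lemma~\ref{lem:leading} shows that each of them is the tail of an exit that points northeast.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Assign each exit to the cell on its right. This cell is in $P$, since it contains an interior vertex. As we go clockwise around a triangle, we can pass from an interior vertex to a boundary vertex at most once. Consequently, different exits are assigned to different cells. Exits in three of the six directions are assigned to right-side-up cells, and those in the other three directions are assigned to upside-down cells. Lemma~\ref{lem:exits} and \eqref{eq:dim} now give
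\[\min\{\up(P),\down(P)\}\geq 3\dim H(P)\geq 3(\cyc(P)-1-h).\]
The desired inequality follows because $\area(P)=2\min\{\up(P),\down(P)\}+\imb(P)$.

Now assume that $\area(P)=6\cyc(P)-6-6h$. Then there are exactly $\dim H(P)$ exits in each direction, and every cell has an exit assigned to it. In particular, every cell has both an interior vertex and a boundary vertex. Suppose some interior vertex $u$ has an interior neighbor. Since $u$ also has a neighbor on the boundary, the clockwise list of neighbors of $u$ contains a boundary vertex immediately followed by an interior vertex. After rotating $P$ and choosing the origin, we may assume that $u=(1,0)$, that $(0,0)$ is a boundary vertex, and that $(0,1)$ is interior.

The $\dim H(P)$ leading vertices account for all of the exits that point northeast, so $u$ is the leading vertex of some $F\in H(P)$. Lemma~\ref{lem:leading} with $m=2$ gives $F(1,1)\neq 0$, so $(1,1)$ is interior. But then the cell with vertices $(1,0),(0,1),(1,1)$ has no boundary vertex, which is a contradiction. We conclude that each cell has exactly one interior vertex. Thus, the unit hexagons centered at the interior vertices have disjoint interiors and cover $P$.
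\end{proof}

We turn to the perimeter. The top vertex of a right-side-up cell is its \dfn{apex}. A \dfn{wedge} of $P$ is a right-side-up cell in $P$ whose apex is a boundary vertex. Every interior vertex is the apex of exactly one right-side-up cell in $P$, so the number of wedges is $\up(P)-\inner(P)$.

Consider a wedge, and place the origin at its apex. The \dfn{left length} of the wedge is the least $i\geq 1$ such that $(i,0)$ is a boundary vertex. The \dfn{right length} is the least $j\geq 1$ such that $(0,j)$ is a boundary vertex. These numbers exist because $(1,0)$ and $(0,1)$ are in $P$ and all neighbors of an interior vertex are in $P$. We say the wedge is \dfn{right-short} if its right length is strictly less than its left length, and we say it is \dfn{left-short} if the opposite strict inequality holds. The following lemma is the heart of the argument.

\begin{lemma}\label{lem:key}
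Let $a$ be a nonconstant balanced weighting with values in $\{0,1\}$. Then $P$ has a right-short wedge whose westward segment and southeastward segment have different weights.
\end{lemma}

\begin{proof}
Let $F=F_a$, which is nonzero by Lemma~\ref{lem:basic}. Choose the origin so that the leading vertex of $F$ is $(1,0)$. Replacing $a$ with $1-a$ replaces $F$ with $-F$, so we may assume $F(1,0)>0$.

Let $C(i,j)$ be the right-side-up cell with vertices $(i,j),(i+1,j),(i,j+1)$. When this cell is in $P$, let $w(i,j)$ and $s(i,j)$ be the weights of its westward and southeastward segments. These segments cut off the vertices $(i,j)$ and $(i+1,j)$, respectively, so \eqref{eq:cell} says that
\begin{equation}\label{eq:step}
F(i+1,j)=F(i,j)+w(i,j)-s(i,j).
\end{equation}

The cell $C(0,0)$ is in $P$ because $(1,0)$ is interior, and it is a wedge by Lemma~\ref{lem:leading}. Let $m$ be its right length. For $0\leq j\leq m-1$, we have $F(0,j)=0$, and Lemma~\ref{lem:leading} gives $F(1,j)=F(1,0)>0$. Hence, $C(0,j)$ is in $P$, and \eqref{eq:step} forces
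\[F(1,j)=1,\qquad w(0,j)=1,\qquad s(0,j)=0.\]
In particular, $w(0,0)\neq s(0,0)$. It remains to show that $C(0,0)$ is right-short.

We prove by induction on $i\in\{1,\ldots,m\}$ that
\begin{equation}\label{eq:induction}
F(i,j)\geq 1\quad\text{and}\quad w(i-1,j)=1\qquad\text{for all }0\leq j\leq m-i;
\end{equation}
see Figure~\ref{fig:wedge}. We have just verified the case $i=1$. Assume \eqref{eq:induction} holds for some $i<m$, and let $0\leq j\leq m-i-1$. Since $F(i,j+1)\geq 1$ and $a$ is balanced, $(i,j+1)$ is an interior vertex. From right to left, the three cells that touch this vertex from above are $C(i-1,j+1)$, an upside-down cell, and $C(i,j)$. All three are in $P$, so a single westward beam passes through them. Therefore, $w(i,j)=w(i-1,j+1)=1$. Because $s(i,j)\leq 1$, equation \eqref{eq:step} yields $F(i+1,j)\geq F(i,j)\geq 1$. This completes the induction.

It follows that $F$ is nonzero at $(1,0),\ldots,(m,0)$. These vertices are therefore interior, so the left length of $C(0,0)$ is greater than $m$.
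\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[x={(-0.75cm,-1.3cm)},y={(0.75cm,-1.3cm)}]
\fill[yellow!40] (0,0)--(1,0)--(0,1)--cycle;
\foreach \p/\q in {0/0,1/0,0/1,2/0,1/1,0/2}{\draw[gray] (\p,\q)--(\p+1,\q)--(\p,\q+1)--cycle;}
\foreach \t in {0.5,1.5,2.5}{\draw[red,thick,->] (0,\t)--(\t,0);}
\foreach \p/\q in {1/0,2/0,3/0,1/1,2/1,1/2}{\fill (\p,\q) circle (2.5pt);}
\foreach \q in {0,3}{\draw[thick,fill=white] (0,\q) circle (2.5pt);}
\node[above=3pt] at (0,0) {$(0,0)$};
\node[left=4pt] at (1,0) {$(1,0)$};
\node[left=4pt] at (3,0) {$(m,0)$};
\node[right=4pt] at (0,3) {$(0,m)$};
\end{tikzpicture}
\end{center}
\caption{The proof of Lemma~\ref{lem:key} when $m=3$. The wedge is shaded, and the two hollow vertices are on the boundary. The red beams have weight $1$, so $F$ cannot decrease as we move southwest. Hence, $F$ is positive at the solid vertices.}\label{fig:wedge}
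\end{figure}

\begin{proof}[Proof of Theorems~\ref{thm:perim} and~\ref{thm:perimholes}]
Let $q=\cyc(P)-\max\{\wind(P),1\}$. Form a multigraph $\Gamma$ whose vertices are the trajectories of $P$. For each right-short wedge, draw an edge (possibly a loop) between the trajectory containing its westward segment and the trajectory containing its southeastward segment.

Suppose $\Gamma$ is disconnected and has a component $K$ that contains no winding trajectory. The indicator function of $K$ is then a nonconstant balanced weighting. Lemma~\ref{lem:key} provides an edge of $\Gamma$ with exactly one endpoint in $K$, which is impossible. Thus, either $\Gamma$ is connected or each of its components contains a winding trajectory. In both cases, $\Gamma$ has at most $\max\{\wind(P),1\}$ components, so it has at least $q$ edges. In other words, $P$ has at least $q$ right-short wedges.

Applying this result to the reflection of $P$ across a vertical line shows that $P$ also has at least $q$ left-short wedges. No wedge is both left-short and right-short, so $\up(P)-\inner(P)\geq 2q$. Rotating $P$ by $180^\circ$ gives $\down(P)-\inner(P)\geq 2q$ as well. By \eqref{eq:euler},
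\begin{align*}
\perim(P)&=\up(P)+\down(P)-2\inner(P)+2-2h\\
&=2\bigl(\min\{\up(P),\down(P)\}-\inner(P)\bigr)+\imb(P)+2-2h\\
&\geq 4q+2-2h+\imb(P).
\end{align*}
This proves Theorem~\ref{thm:perimholes}. When $h=0$, we have $q=\cyc(P)-1$, and we obtain Theorem~\ref{thm:perim}.
\end{proof}

\begin{remark}\label{rem:immersed}
Zhu proved \eqref{eq:Zhu} for \emph{indecomposable generalized grid polygons}. These are triangulated discs that map to the grid without folding, with six cells around each interior vertex; they may overlap themselves. Our proof of Theorem~\ref{thm:perim} applies to them too. One takes winding numbers within the disc, pulls back the coordinates $(i,j)$ from the grid, and breaks ties arbitrarily when choosing a leading vertex. The proofs of Lemmas~\ref{lem:leading} and~\ref{lem:key} only pass from an interior vertex to its neighbors, so they are unaffected.
\end{remark}

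\section{Constructions}\label{sec:constructions}

Suppose two grid regions $P_1$ and $P_2$ intersect in a single pane. In $P_1\cup P_2$, a beam arriving at this pane from one region continues along the beam that the pane used to emit into the other. Thus, the two trajectories that touched the pane are concatenated, and all others are unchanged. As in \cite[Corollary~3.2]{DJ}, we obtain
\begin{equation}\label{eq:glue}
\cyc(P_1\cup P_2)=\cyc(P_1)+\cyc(P_2)-1.
\end{equation}
A cell has one trajectory, and a unit hexagon has two. Hence, gluing on a cell along one pane does not change the number of trajectories, while gluing on a unit hexagon increases it by $1$. In this section, we use Cartesian coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
We first show that the conditions are necessary. Let $P$ be a grid polygon with $\cyc(P)=c$ and $\imb(P)=d$. By \eqref{eq:euler}, we have $\perim(P)\equiv\area(P)\equiv d\pmod 2$. Each non-boundary pane of $P$ borders one cell of each orientation. It follows that the number of boundary panes on right-side-up cells and the number on upside-down cells differ by $3d$, so $\perim(P)\geq 3d$. The functions in $H(P)$ are supported on the interior vertices, so $\inner(P)\geq c-1$ by \eqref{eq:dim}. Thus, \eqref{eq:euler} gives $\area(P)\geq 2c-4+3d$. The two remaining inequalities come from Theorems~\ref{thm:perim} and~\ref{thm:area}.

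Now suppose $c,d,n$ satisfy the conditions in (1). We construct a polygon with these parameters and with exactly $c-1$ interior vertices. Let $k=(n-d)/2$ and $m=k-(2c-1)$. The conditions say that $k$ is an integer, that $m\geq 0$, and that $d\leq k$. If $k=1$, then $c=d=1$ and $n=3$, so a single cell works. Assume $k\geq 2$.

Let $Q$ be the union of the $c-1$ unit hexagons centered at the points $(0,-t\sqrt3)$ for $0\leq t\leq c-2$ and the parallelogram (omitted if $m=0$) obtained by sliding the pane with endpoints $(\pm\frac12,\frac{\sqrt3}{2})$ a distance $m$ to the northeast. The parallelogram consists of $2m$ cells, each glued to the previous one along a single pane. The polygon $Q$ has $c-1$ interior vertices, perimeter $2k$, and imbalance $0$. By \eqref{eq:glue}, it has $c$ trajectories.

Exactly $k$ boundary panes of $Q$ belong to right-side-up cells: the two upper slanted sides of each hexagon, the $m$ panes on the left side of the parallelogram, and the lowest pane of $Q$. The upside-down cells on the outer sides of these panes have third vertices
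\[\left(\pm\tfrac32,\ \tfrac{\sqrt3}{2}-t\sqrt3\right)\ \ (0\leq t\leq c-2),\qquad\left(\tfrac{t}{2}-1,\ (t+2)\tfrac{\sqrt3}{2}\right)\ \ (0\leq t\leq m-1),\qquad\left(0,\ -(c-1)\sqrt3\right).\]
These points are distinct and lie outside $Q$. We can therefore glue on any $d$ of these cells, each along a single pane. The result is a grid polygon with $c$ trajectories, imbalance $d$, perimeter $2k+d=n$, and $c-1$ interior vertices.

Finally, suppose $c,d,A$ satisfy the conditions in (2), and let $n=A-2c+4$. We have $n\equiv d\pmod 2$ and $n\geq\max\{4c-2+d,3d\}$. Also, $n\geq 3$: this follows from $A\geq 1$ if $c=1$ and from $n\geq 4c-2$ otherwise. By \eqref{eq:euler}, the polygon just constructed has area $2(c-1)+n-2=A$.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.9]
\foreach \t in {30,90,150,210,270,330}{
\begin{scope}[shift={(\t:1.732)}]
\draw[gray,fill=gray!15] (0:1)--(60:1)--(120:1)--(180:1)--(240:1)--(300:1)--cycle;
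\draw[green!50!black,thick] (\t+180:0.866)--(\t+60:0.866)--(\t-60:0.866)--cycle;
\end{scope}}
\draw[red,thick] (90:2.598)--(210:2.598)--(330:2.598)--cycle;
\draw[blue,thick] (30:2.598)--(150:2.598)--(270:2.598)--cycle;
\end{tikzpicture}
\end{center}
\caption{A region with one hole, area $36$, and perimeter $24$. Two of its eight trajectories are winding.}\label{fig:ring}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Let $R$ be the union of the six unit hexagons that share a side with a fixed unit hexagon; see Figure~\ref{fig:ring}. This region has one hole, area $36$, and perimeter $24$. Each of the six hexagons contains a small triangular trajectory, which touches the hole and two outer panes. The remaining six boundary panes are the ones farthest from the hole. Alternate ones are joined by two large triangular trajectories, both of which wind around the hole. One of the large triangles touches the top pane of $R$, and the other touches the bottom pane.

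Stack $h$ translates of $R$ vertically so that consecutive copies share a single horizontal pane. Each gluing concatenates two large triangles, and winding numbers add under concatenation. The resulting region has $h$ holes, area $36h$, perimeter $22h+2$, imbalance $0$, and $7h+1$ trajectories, exactly $h+1$ of which are winding. This settles the case $c=7h+1$. For larger $c$, stack $c-7h-1$ unit hexagons on top. Each one adds $6$ to the area, $4$ to the perimeter, and $1$ to the number of trajectories, and it leaves the imbalance and the number of winding trajectories unchanged.
\end{proof}

\section{Further Directions}\label{sec:conclusion}

\subsection{Perimeter vs.\ Holes}
Theorem~\ref{thm:area} and Proposition~\ref{prop:tight} suggest the following question, which we leave open.

\begin{question}\label{ques:holes}
Does every grid region $P$ with $h$ holes satisfy
\[\perim(P)\geq 4\cyc(P)-2-6h+\imb(P)?\]
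\end{question}

Theorem~\ref{thm:perimholes} shows that the inequality holds whenever $\wind(P)\leq h+1$, and Proposition~\ref{prop:tight} shows that the coefficient of $h$ cannot be reduced. The obstacle in general is that Lemma~\ref{lem:key}, unlike Lemma~\ref{lem:exits}, uses the assumption that the weights lie in $\{0,1\}$. When there are holes, the space of balanced weightings need not be spanned by such weightings.

\subsection{Finite Sets of Vertices}
Let $\Omega$ be a finite set of grid vertices. Let $\nu(\Omega)$ be the dimension of the space of functions that are supported on $\Omega$ and satisfy \eqref{eq:six} at every vertex of $\Omega$, and let $u(\Omega)$ be the number of right-side-up cells with a vertex in $\Omega$. The argument for Theorem~\ref{thm:area} shows that $u(\Omega)\geq 3\nu(\Omega)$. Is it always true that
\[u(\Omega)\geq|\Omega|+2\nu(\Omega)?\]
If so, then taking $\Omega$ to be the set of interior vertices of $P$ and using \eqref{eq:euler} and \eqref{eq:dim} would give a positive answer to Question~\ref{ques:holes}.

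\end{document}
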